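\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}

\title{Smoothed Nash Equilibrium Computation in Subexponential Time,\\ and Optimality of the Exponent $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attias, Dagan, Daskalakis, Yao and Zampetakis compute an $\eps$-Nash equilibrium of a smoothed game with $m$ players, $n$ actions and density parameter $M$ using $O(mM)^{mn}\log(1/\eps)$ expected payoff-vector computations. For constant $m$ and $M$, their running time is $2^{O(n)}\log(1/\eps)$. We show that the problem can be solved in subexponential time, and we identify the exponent.

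When a worst-case game is perturbed by independent per-action costs of density at most $M\le\sqrt n$, a deterministic algorithm approximates \emph{every} equilibrium in expected time $2^{O(m(Mn)^{2/3})}\log(1/\eps)$, for any number of players. Under only the joint density assumption of Attias et al., with $m$ and $M$ constant, expected time $2^{O(n/\log n)}\log\log(1/\eps)$ suffices. For $M\ge2$, both exponents are optimal up to constant factors for listing the equilibria, since we construct games with that many equilibria in expectation. For finding a single equilibrium they are optimal up to polylogarithmic factors, under the PCP and randomized exponential time hypotheses for PPAD, when $m\le2^{\sqrt n}$.
\end{abstract}

\section{Introduction}

Every finite game has a mixed equilibrium~\cite{Nash}, but finding one is PPAD-complete~\cite{DGP,CDT}. For a constant number of players with $n$ actions each, algebraic methods find an $\eps$-Nash equilibrium in time $2^{O(n)}$, up to a factor that is at most polylogarithmic in $1/\eps$~\cite{Ren,LM}. Enumerating sparse strategies takes time $n^{O(\log n/\eps^2)}$~\cite{LMM}, which is no better once $\eps\le n^{-1/2}$.

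Attias, Dagan, Daskalakis, Yao and Zampetakis~\cite{ADDYZ} asked whether random perturbations lead to faster algorithms. Their model requires the deviation payoffs at each fixed profile to have bounded joint density. Its leading example is an arbitrary game in which each action carries a random cost. Their theorem on games~\cite[Theorem 2.2]{ADDYZ} gives a recursive grid search with $O(mM)^{mn}\log(1/\eps)$ expected steps. The dependence on $n$ is exponential, as it is in the worst case.

\begin{question}
Does smoothing allow high-accuracy equilibria to be computed in time $2^{o(n)}$? If so, what is the right exponent?
\end{question}

\paragraph{This Work.} The answer is yes, with no additional hypothesis. The exponent is $n/\log n$ in the general model of~\cite{ADDYZ}, and $n^{2/3}$ for independent action costs. For action costs we also determine how it depends on the number of players and on the noise level. We do not address the results of~\cite{ADDYZ} on general Lipschitz maps.

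\subsection{Main Results}

A game has $m\ge2$ players, $n\ge2$ actions per player, and payoffs $u_i:[n]^m\to[0,1]$, extended multilinearly to mixed profiles $x\in(\Delta_n)^m$. Write $U_{i,a}(x)=u_i(a,x_{-i})$ and $\mathcal U(x)=(U_{i,a}(x))_{i,a}$. The profile $x$ is an \emph{$\eps$-Nash equilibrium} if $U_{i,a}(x)\le u_i(x)+\eps$ for all $i,a$. As in~\cite{ADDYZ}, arithmetic has unit cost and $T\ge1$ is the time needed to compute $\mathcal U(x)$. From explicit payoff tables, $T=n^{O(m)}$, which the bounds below absorb.

\paragraph{Smoothed Analysis Models.} Both of the following models come from~\cite{ADDYZ}. The realized payoffs always lie in $[0,1]$.
\begin{itemize}
\item \emph{Joint-density model.} For every fixed $x$, the vector $\mathcal U(x)$ has density at most $M^{mn}$. This is the hypothesis of~\cite[Theorem 2.2]{ADDYZ}.
\item \emph{Action-cost model.} We have $u_i(a_i,a_{-i})=\bar u_i(a_i,a_{-i})-c_{i,a_i}$. The baseline $\bar u$ is arbitrary, and the costs $c_{i,a}$ are independent with densities at most $M$.
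\end{itemize}
One assumption covers both.

\begin{assumption}[$(M,\Lambda)$-bounded density]\label{asm}
Here $M,\Lambda\ge1$. For every fixed profile $x$ and every nonempty $A\subseteq[m]\times[n]$, the vector $(U_{i,a}(x))_{(i,a)\in A}$ has density at most $\Lambda M^{|A|}$.
\end{assumption}

The action-cost model has parameters $(M,1)$. The joint-density model has parameters $(1,M^{mn})$, as one sees by integrating the other coordinates over $[0,1]$. Put
\[
\psi(n,M)=\begin{cases}(Mn)^{2/3},&M\le\sqrt n,\\ n\bigl(1+\ln(M/\sqrt n)\bigr),&M>\sqrt n.\end{cases}
\]

\begin{theorem}[Any number of players]\label{thm:main}
There is a deterministic algorithm that, given any game and $\eps\in(0,1]$, outputs a list of $\eps$-Nash equilibria containing a point within $\ell_1$ distance $\eps$ of every exact equilibrium. Under Assumption~\ref{asm}, its expected running time is at most
\[
T\cdot\Lambda\cdot2^{O(m\psi(n,M))}\cdot\log(2/\eps),
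\]
and the expected number of exact equilibria is at most $\Lambda2^{O(m\psi(n,M))}$. The implied constants are universal.
\end{theorem}

Thus the factor $O(mM)^{mn}$ of~\cite{ADDYZ} becomes $2^{O(m(Mn)^{2/3})}$ for action costs with $M\le\sqrt n$, and $M^{mn}2^{O(mn^{2/3})}$ in the joint-density model. For a fixed number of players we can also remove the factor $M^{mn}$.

\begin{theorem}[Fixed number of players]\label{thm:fixed}
Fix $m$. Given the payoff tables, an $\eps$-Nash equilibrium can be computed deterministically in expected time $2^{O(W)}\log\log(4/\eps)$, where
\begin{enumerate}
\item[(a)] $W=\min\{n,(Mn)^{2/3}\}$ in the action-cost model;
\item[(b)] $W=\min\{n,\ n\log(2M)/\log n\}$ in the joint-density model.
\end{enumerate}
Almost surely, the algorithm also lists a point within $\eps$ of every exact equilibrium. The expected number of equilibria is at most $2^{O(W)}$.
\end{theorem}

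These exponents cannot be improved for listing all equilibria.

\begin{theorem}[Unconditional lower bounds]\label{thm:count}
\leavevmode
\begin{enumerate}
\item[(a)] For all $m\ge2$ and $2\le M\le\sqrt n$, some baseline game with independent costs uniform on $[0,1/M]$ has $2^{\Omega(m(Mn)^{2/3})}$ equilibria in expectation.
\item[(b)] For large $n$ and $2\le M\le n$, some two-player game in the joint-density model has $2^{\Omega(n\log M/\log n)}$ equilibria almost surely.
\end{enumerate}
\end{theorem}

For finding a single equilibrium, our lower bound rests on a complexity assumption.

\begin{theorem}[Conditional lower bounds; informal version of Theorem~\ref{thm:hard}]
Assume the PCP and randomized exponential time hypotheses for PPAD. For $2\le M\le\sqrt n$ and $m\le2^{\sqrt n}$, finding one equilibrium to inverse-polynomial accuracy in the action-cost model takes expected time $2^{\widetilde\Omega(m(Mn)^{2/3})}$. In the joint-density model with $m=M=2$, it takes expected time $2^{\widetilde\Omega(n)}$.
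\end{theorem}

Here $\widetilde\Omega(N)$ means $N/(\log N)^{O(1)}$. When $m$ grows, we do not know whether Theorem~\ref{thm:main} is tight for action costs with $M\gg\sqrt n$, or in the joint-density model.

\subsection{Proof Overview for Theorem~\ref{thm:main}}

Suppose that each player uses $k$ actions in some equilibrium, and replace each strategy by the empirical distribution of $k$ samples. The payoffs of the used actions were tied. Afterwards they are still tied up to $O(1/\sqrt k)$ in root mean square, whatever the value of $m$. There are only $2^{O(mk)}$ empirical profiles on a given support, and each exhibits such a near-tie with probability $O(M/\sqrt k)^{mk}$. The expected number of supports that pass this test is therefore at most
\[
\binom nk^m\cdot O(M/\sqrt k)^{mk}=O\bigl(Mn/k^{3/2}\bigr)^{mk}\le2^{O(m(Mn)^{2/3})}.
\]

Two further steps turn this count into an algorithm. First, we must find the passing supports without trying all $\binom nk^m$ of them. We show that the support of an equilibrium is reached by a slowly growing chain of passing supports. Second, we must search inside a support at a comparable cost. We use the tree search of~\cite{ADDYZ}, but keep a cell only if one of its corners is as close to a tie as random rounding would guarantee. The grid is uniform in the \emph{square roots} of the probabilities, which makes the rounding error independent of $m$.

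\subsection{Further Related Work}

Sampling from an equilibrium is due to Alth\"ofer~\cite{Alt} and Lipton, Markakis and Mehta~\cite{LMM}; in convex geometry it is known as Maurey's empirical method. Babichenko, Barman and Peretz~\cite{BBP} showed that the sampling error need not grow with the number of players, and Arieli and Babichenko~\cite{AB} used it on average over players. Lemma~\ref{lem:var} is a second-moment form of this fact, proved by the Efron--Stein expansion~\cite{ES}. The cancellation between grid size and survival probability is taken from~\cite{ADDYZ}.

Our hardness gadget adapts an idea of Golowich~\cite{Gol}, who proved nearly tight worst-case bounds for two players by letting one player use a Hadamard-type encoding that the other checks. The pigeonhole step in Theorem~\ref{thm:count}(a) is in the spirit of Spencer's argument~\cite{Spe}. Independent noise on every payoff \emph{entry} is a different model, in which PPAD-hardness is known~\cite{CDT,BBHR}. We obtain no subexponential bound there.

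\paragraph{Organization.} Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:fixed} proves Theorem~\ref{thm:fixed}, and Section~\ref{sec:lower} proves the lower bounds.

\section{Smoothed Analysis for Any Number of Players}\label{sec:main}

\subsection{Notation}

The letter $C$ denotes a large universal constant, not always the same one. A \emph{support} is a set $A\subseteq[m]\times[n]$ for which every $A_i=\{a:(i,a)\in A\}$ is nonempty. We write
\[
k_i=|A_i|,\qquad K=|A|,\qquad R=K-m,
\]
and let $\Delta(A)$ be the set of profiles that vanish outside $A$. The \emph{spread} of $x$ on $A$ is
\[
S_A(x)=\min_{v\in\R^m}\sum_{(i,a)\in A}\bigl(U_{i,a}(x)-v_i\bigr)^2 .
\]
Let $Z_A=\{p\in\Delta(A):S_A(p)=0\}$. Every equilibrium with support $A$ lies in $Z_A$. Changing one player at a time gives $|U_{i,a}(x)-U_{i,a}(p)|\le\|x-p\|_1$. Hence, if $p$ is an equilibrium with support $A$,
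\begin{equation}\label{eq:near}
x\in\Delta(A),\ \|x-p\|_1\le\eps/2\quad\Longrightarrow\quad x\text{ is an $\eps$-Nash equilibrium.}
\end{equation}
A profile is \emph{$s$-uniform} if all its entries are multiples of $1/s$. We will use the standard bound $(2\pi e/d)^{d/2}$ on the volume of the unit ball of $\R^d$.

\subsection{The search algorithm}

\paragraph{Phase 1: growing supports.} Call a support $A$ \emph{$s$-plausible} if $|A|\ge ms$ and some $s$-uniform $x\in\Delta(A)$ has $S_A(x)\le2m$. This is checked by enumeration, and the number of profiles to try is
\begin{equation}\label{eq:uniform}
\prod_i\binom{s+k_i-1}{k_i-1}\le2^{ms+K}\le4^K.
\end{equation}
Set $\cP_0=\{\varnothing\}$. For $s=1,\dots,n$, let $\cP_s$ consist of the $s$-plausible supports obtained by adding at most $3m$ pairs to a member of $\cP_{s-1}$. Duplicates are removed using a trie. Put $\cP=\bigcup_{s\ge1}\cP_s$.

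\paragraph{Phase 2: refining a support.} Fix a support $A$. A \emph{label} is a vector $\ell\in\Z_{\ge0}^A$ with $k_i<\sum_a\ell_{i,a}\le2k_i$ for every $i$. There are at most $\prod_i\binom{3k_i}{k_i}\le8^K$ labels. A label defines distributions $\nu_i(a)=\ell_{i,a}/\sum_b\ell_{i,b}$. At level $t\ge0$, put
\[
Q_i=16\bigl\lceil\sqrt{k_i+K/m}\,\bigr\rceil,\qquad q_i=2^tQ_i .
\]
To $z\in\Z_{\ge0}^A$ associate the vector $X=X^t(z)$ given by
\[
y_i(a)=\frac{z_{i,a}^2}{q_i^2},\qquad X_i=y_i+\Bigl(1-\sum_ay_i(a)\Bigr)\nu_i .
\]
Call $z$ \emph{admissible} if $X\ge0$ and $\bigl|\|z_i\|_2-q_i\bigr|\le\sqrt{k_i}$ for all $i$. In that case $X\in\Delta(A)$. We say that $z$ \emph{passes} if it is admissible and
\[
S_A\bigl(X^t(z)\bigr)\le m\,4^{-t}.
\]
A \emph{cell} is a vector $j\in\Z_{\ge0}^A$. Its \emph{corners} are the points of $j+\{0,1\}^A$, and its \emph{children} at the next level are the cells in $2j+\{0,1\}^A$. A cell \emph{survives} if one of its corners passes. Let $D=\lceil\log_2(2m/\eps)\rceil$. For each $A\in\cP$ and each label, the algorithm does the following.
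\begin{enumerate}
\item At level $0$, test all cells $j$ with $\|j_i\|_2\le Q_i$ for every $i$.
\item At levels $t=1,\dots,D$, test the children of the tested cells that survived level $t-1$.
\item For each passing corner $z$ found at level $D$, output $X^D(z)$ if it is an $\eps$-Nash equilibrium.
\end{enumerate}
Each cell has a unique parent, so none is generated twice.

\subsection{Correctness of the algorithm}

\begin{lemma}[Rounding error]\label{lem:var}
Let $p$ be a profile and $0\le\eta\le1$. Let $X_1,\dots,X_m\in\Delta_n$ be independent, with $\E X_i=p_i$ and
\[
\Var\langle f,X_i\rangle\le\eta\Var_{a\sim p_i}f(a)\qquad\text{for all }f\in\R^n.
\]
Then every $u:[n]^m\to[0,1]$ satisfies $\E u(X)=u(p)$ and $\E(u(X)-u(p))^2\le\eta/4$.
\end{lemma}

\begin{proof}
The first claim follows from multilinearity. Almost surely, $X_i$ vanishes wherever $p_i$ does, so $(f,g)\mapsto\E[\langle f,X_i\rangle\langle g,X_i\rangle]$ is a symmetric form on $L^2(p_i)$. The constant function is orthogonal to all mean-zero functions under this form. Hence the form is diagonal in some orthonormal basis $\phi_{i,0}=1,\phi_{i,1},\dots$ of $L^2(p_i)$. Its first diagonal entry is $1$, and the others are at most $\eta$.

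Expand $u=\sum_\alpha\hat u_\alpha\prod_i\phi_{i,\alpha_i}$. By independence, the random variables $\prod_i\langle\phi_{i,\alpha_i},X_i\rangle$ are orthogonal, and those with $\alpha\ne0$ have second moment at most $\eta$. Therefore $\E(u(X)-u(p))^2\le\eta\sum_{\alpha\ne0}\hat u_\alpha^2=\eta\Var_{a\sim p}u(a)\le\eta/4$.
\end{proof}

\begin{lemma}[Every equilibrium support is found]\label{lem:chain}
If $p$ is a Nash equilibrium with support $A$, then $A\in\cP$.
\end{lemma}

\begin{proof}
Write $K=ms^*+r$ with $0\le r<m$, so that $1\le s^*\le n$. A \emph{state of level $s$} consists of a list of $s$ actions from $A_i$ for each $i$, with repetitions allowed, and a set $B\subseteq A$ of size $ms+r$. Let $x$ be the profile of empirical distributions of the lists, and define
\[
\omega_{i,a}=x_i(a)+\frac m{|B|}\one_{(i,a)\in B},\qquad d_{i,a}=U_{i,a}(x)-U_{i,a}(p),\qquad\Phi=\sum_{(i,a)\in A}\omega_{i,a}d_{i,a}^2 .
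\]
The weights sum to $2m$. Note that $\omega_{i,a}$ depends only on $(x_i,B)$, while $d_{i,a}$ depends only on $x_{-i}$. We construct nested states with $\Phi\le m/s$, for $s=s^*,\dots,1$.

At level $s^*$, take $B=A$ and sample the lists independently from $p$. Then $\omega_{i,a}$ and $d_{i,a}$ are independent. Lemma~\ref{lem:var} with $\eta=1/s^*$ gives $\E\Phi\le m/(2s^*)$, so a suitable state exists.

Given the state of level $s+1$, delete a uniformly random entry from each list and a uniformly random $m$-subset from $B$, all independently. The new strategies are $x_i'=x_i+(x_i-e_a)/s$ with $a\sim x_i$. Thus Lemma~\ref{lem:var} applies around $x$ with $\eta=1/s^2$, and gives $\E(d_{i,a}')^2\le d_{i,a}^2+1/(4s^2)$. Also $\E\omega'_{i,a}=\omega_{i,a}$, and $\omega'_{i,a}$ is independent of $d'_{i,a}$. Hence
\[
\E\Phi'\le\Phi+\frac m{2s^2}\le\frac m{s+1}+\frac m{s(s+1)}=\frac ms,
\]
and some deletion gives the required state.

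Let $A^s=\{(i,a):\omega_{i,a}>0\}$ at level $s$. This is a support of size at least $ms$, and $x\in\Delta(A^s)$. Every positive weight is at least $1/(2s)$. Since $U_{i,a}(p)$ is constant over $a\in A_i$,
\[
S_{A^s}(x)\le\sum_{(i,a)\in A^s}d_{i,a}^2\le2s\Phi\le2m.
\]
So $A^s$ is $s$-plausible. Finally $|A^1|\le3m$, $A^s\subseteq A^{s+1}$ and $|A^{s+1}\setminus A^s|\le2m$. By induction $A^s\in\cP_s$ for all $s$, and $A^{s^*}=A$.
\end{proof}

\begin{lemma}[Every exact tie remains covered]\label{lem:cover}
Let $p\in Z_A$. Then $\ell_{i,a}=\lfloor2k_ip_i(a)\rfloor$ is a label. For this label, the cell $j^t_{i,a}=\lfloor2^tQ_i\sqrt{p_i(a)}\rfloor$ survives at every level $t$, and each of its corners satisfies $\|X^t(z)-p\|_1\le m2^{-t-1}$.
\end{lemma}

\begin{proof}
Fix a player and drop the index $i$. We have $k<\sum_a\ell_a\le2k$, so $\ell$ is a label and $\nu\le2p$ coordinatewise.

\emph{All corners are admissible.} A corner satisfies $|z_a-q\sqrt{p_a}|\le1$ for all $a$. This gives $|\|z\|_2-q|\le\sqrt k$ and $\|\sqrt y-\sqrt p\|_2\le\sqrt k/q\le2^{-t}/16$. By Cauchy--Schwarz, $\|y-p\|_1\le2^{-t}/4$. Hence $|1-\sum_ay_a|\le2^{-t}/4$ and $\|X-p\|_1\le2^{-t-1}$. If $\nu_a=0$, then $X_a=y_a\ge0$. Otherwise $p_a\ge1/(2k)$, so $q\sqrt{p_a}>11$ and $y_a\ge p_a/2$. Then $X_a\ge p_a/2-\nu_a/4\ge0$.

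\emph{Some corner passes.} Choose a random corner with independent coordinates such that $\E z_a^2=w_a^2$, where $w_a=q\sqrt{p_a}$. Then $\E y=p$, and so $\E X=p$. Moreover,
\[
\Var(z_a^2)=(w_a^2-j_a^2)\bigl((j_a+1)^2-w_a^2\bigr)\le2w_a^2 .
\]
This is clear if $j_a=0$. If $j_a\ge1$, use $(w_a-j_a)(j_a+1-w_a)\le1/4$ and $(w_a+j_a)(w_a+j_a+1)\le6w_a^2$. Thus $\Var y_a\le2p_a/q^2$.

Now let $\langle f,p\rangle=0$. We have $\langle f,X\rangle=\langle f,\nu\rangle+\sum_a(f_a-\langle f,\nu\rangle)y_a$ and $\langle f,\nu\rangle^2\le\langle f^2,\nu\rangle\le2\langle f^2,p\rangle$. Therefore
\[
\Var\langle f,X\rangle\le\frac2{q^2}\bigl(\langle f^2,p\rangle+\langle f,\nu\rangle^2\bigr)\le\frac6{q^2}\langle f^2,p\rangle .
\]
Adding a constant to $f$ changes neither side of the variance hypothesis in Lemma~\ref{lem:var}. So that hypothesis holds for every player with $\eta=4^{-t}m/K$. Round the players independently. Since $S_A(p)=0$,
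\[
\E S_A(X)\le\sum_{(i,a)\in A}\E\bigl(U_{i,a}(X)-U_{i,a}(p)\bigr)^2\le\frac{K\eta}4=\frac{m4^{-t}}4 .\qedhere
\]
\end{proof}

\subsection{Bounding the number of surviving candidates}

We now use Assumption~\ref{asm}. All estimates are expressed through
\[
\beta_K=\Lambda\bigl(M\sqrt{m/K}\bigr)^K .
\]

\begin{lemma}[Probability of a small spread]\label{lem:ball}
For a fixed support $A$, profile $x$ and $\theta>0$,
\[
\Pr[S_A(x)\le m\theta^2]\le C^K\beta_K\,\theta^R .
\]
\end{lemma}

\begin{proof}
Let $V\subseteq\R^A$ be spanned by the $m$ orthonormal vectors $\one_{A_i}/\sqrt{k_i}$. The spread is the squared distance from $(U_{i,a}(x))_{(i,a)\in A}$ to $V$. The coordinates of a point of $[0,1]^A$ along these vectors lie in $[0,\sqrt{k_i}]$. So the points of $[0,1]^A$ within distance $\theta\sqrt m$ of $V$ have volume at most
\[
\prod_i\sqrt{k_i}\cdot(2\pi e\,m/R)^{R/2}\theta^R,
\]
where a power with exponent $R=0$ is read as $1$. Now $\prod_i\sqrt{k_i}\le2^K$, and
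\[
(m/R)^R=(m/K)^K(1+R/m)^m(1+m/R)^R\le(m/K)^Ke^K .
\]
Multiply by the density bound $\Lambda M^K$.
\end{proof}

\begin{lemma}[Cost of one support]\label{lem:one}
Fix a support $A$.
\begin{enumerate}
\item[(i)] For each $s\ge1$, $\Pr[A\in\cP_s]\le C^K\beta_K$.
\item[(ii)] At most $C^K$ cells are tested at level $0$.
\item[(iii)] For each label and level, the expected number of surviving cells, tested or not, is at most $C^K\beta_K$.
\item[(iv)] $\E|Z_A|\le C^K\beta_K$. In particular, $Z_A$ is almost surely finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:uniform} and Lemma~\ref{lem:ball} with $\theta=\sqrt2$. For (ii) and (iii), note that
\begin{equation}\label{eq:Q}
\prod_i(Q_i/\sqrt{k_i})^{k_i}\le32^K\prod_i\Bigl(1+\frac K{mk_i}\Bigr)^{k_i/2}\le32^Ke^{K/2}.
\end{equation}
We count integer points by the volume of the unit cubes centered at them. For $\|j_i\|_2\le Q_i$, these cubes lie in a ball of radius $2Q_i$, of volume at most $(CQ_i/\sqrt{k_i})^{k_i}$. With \eqref{eq:Q}, this proves (ii).

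For admissible $z$, the cube at $z_i$ lies in the shell with radii $q_i\pm2\sqrt{k_i}$. The volume of this shell is at most
\[
4\sqrt{k_i}\cdot k_i(2\pi e/k_i)^{k_i/2}(2q_i)^{k_i-1}\le C^{k_i}(q_i/\sqrt{k_i})^{k_i-1}.
\]
By \eqref{eq:Q}, there are at most $C^K2^{tR}$ admissible points, and they do not depend on the game. Each passes with probability at most $C^K\beta_K2^{-tR}$ by Lemma~\ref{lem:ball}, and each is a corner of at most $2^K$ cells. This proves (iii).

By Lemma~\ref{lem:cover}, any finite set of points of $Z_A$ occupies distinct surviving cells for all large $t$. Sum (iii) over the labels and apply Fatou's lemma to obtain (iv).
\end{proof}

\begin{lemma}[Sum over supports]\label{lem:sum}
For every constant $C_0\ge1$, $\sum_AC_0^{|A|}\beta_{|A|}\le\Lambda2^{O(m\psi(n,M))}$.
\end{lemma}

\begin{proof}
Let $K=m\kappa$ with $1\le\kappa\le n$, and put $b=eC_0Mn$. There are at most $\binom{mn}K\le(en/\kappa)^K$ supports of size $K$, and they contribute at most $\Lambda\exp\bigl(m\kappa\ln(b/\kappa^{3/2})\bigr)$. Since $\kappa\ln(y/\kappa)\le y/e$ for all $y>0$,
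\[
\kappa\ln(b/\kappa^{3/2})=\tfrac32\kappa\ln(b^{2/3}/\kappa)\le b^{2/3}.
\]
For $M>\sqrt n$, we use instead
\[
\kappa\ln(b/\kappa^{3/2})=\kappa\ln(eC_0M/\sqrt n)+\tfrac32\kappa\ln(n/\kappa)\le n\ln(eC_0M/\sqrt n)+n .
\]
There are at most $mn$ values of $K$, and this factor is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be an equilibrium with support $A$. By Lemma~\ref{lem:chain}, Phase~2 is run on $A$. In Lemma~\ref{lem:cover}, the cell $j^0$ is tested at level $0$, and $j^{t+1}$ is a child of $j^t$. So $j^D$ is tested, and it has a passing corner whose profile is within $\eps/4$ of $p$. By \eqref{eq:near}, this profile is output.

Each test takes time $T\cdot\mathrm{poly}(mn)$. In Phase~1, a set $A\in\cP_{s-1}$ has at most
\[
\sum_{j\le3m}\binom{mn}j\le n^{3m}(1+1/n)^{mn}\le e^mn^{3m}
\]
extensions, each of which needs at most $4^{|A|+3m}$ tests. In Phase~2, each $A\in\cP$ needs $C^{|A|}$ tests at level $0$. These cells can be listed coordinate by coordinate with polynomial overhead, since every feasible prefix extends by zeros. Each surviving cell then causes at most $4^{|A|}$ further tests. By Lemma~\ref{lem:one}(i)--(iii), the total expected time is at most
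\[
T\cdot n^{O(m)}\,(D+1)\Bigl(1+\sum_AC^{|A|}\beta_{|A|}\Bigr).
\]
Lemma~\ref{lem:sum} gives the stated bound, because $\log n=O(\psi(n,M))$. The bound on the number of equilibria follows from Lemma~\ref{lem:one}(iv) and Lemma~\ref{lem:sum}.
\end{proof}

\begin{remark}[Precision]
The algorithm does not need to know $M$ or $\Lambda$. It also needs only $O(\log(mn/\eps))$ bits of each payoff. To allow for the error, raise the Phase~1 threshold to $3m$ and use tolerance $3\eps/4$ in the output test. Every test then has constant-factor slack, and only the constants change.
\end{remark}

\section{Smoothed Analysis for a Fixed Number of Players}\label{sec:fixed}

In this section, constants may depend on $m$. The joint-density model allows a few payoffs to be almost deterministic, so we need a worst-case solver inside a support. We use the one-polynomial case of Renegar's approximation theorem.

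\begin{theorem}[Renegar~\cite{Ren}]\label{thm:ren}
Let $P$ be a real polynomial of degree at most $d\ge2$ in $k$ variables whose real zeros have norm at most $r$, and let $0<\delta<r$. With $d^{O(k)}\log\log(3+r/\delta)$ arithmetic operations and comparisons, one can list $d^{O(k)}$ points such that every connected component of the real zero set is within distance $\delta$ of a listed point.
\end{theorem}

\begin{lemma}[Solving one support]\label{lem:solve}
In time $C^{|A|}\log\log(4/\eps)$, one can list at most $C^{|A|}$ points of $\Delta(A)$ such that, if $Z_A$ is finite, each of its points is within $\ell_1$ distance $\eps/2$ of the list.
\end{lemma}

\begin{proof}
Substitute $x_i(a)=w_{i,a}^2$ in the equations $\sum_ax_i(a)=1$ and $U_{i,a}(x)=U_{i,b}(x)$, for $a,b\in A_i$. Let $P$ be the sum of their squared residuals. It has degree at most $4m$, and its zeros have norm $\sqrt m$. They are finite in number if $Z_A$ is finite. Apply Theorem~\ref{thm:ren} with $\delta=\eps/(12m)$. Square the coordinates of each listed point and normalize each player's block, discarding points with a zero block. A Euclidean error $\delta$ becomes an $\ell_1$ error of at most $6\delta$ per player.
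\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We compute a family of supports that contains the support of every equilibrium. We apply Lemma~\ref{lem:solve} to each member and keep the $\eps$-Nash equilibria. By Lemma~\ref{lem:one}(iv) and \eqref{eq:near}, this almost surely approximates every equilibrium. On the null event that nothing is kept, we run the algorithm of Theorem~\ref{thm:main}. It remains to bound the time needed to find the family, and the sum of $C^{|A|}$ over its members. This sum does not depend on $\eps$, so it also bounds the number of equilibria almost surely.

(a) Use $\cP$. By Section~\ref{sec:main}, both quantities have expectation $2^{O(\psi(n,M))}$. They are also always at most $2^{O(n)}$, since there are at most $2^{mn}$ supports.

(b) Let $\delta=n^{-1/4}$ and $s=\lceil m\sqrt n\ln(2mn)\rceil$. For each of the at most $n^{ms}=2^{O(\sqrt n\log^2n)}$ profiles $x$ that are $s$-uniform, compute
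\[
N(x)=\bigl\{(i,a):U_{i,a}(x)\ge\max_bU_{i,b}(x)-2\delta\bigr\}.
\]
The family consists of all supports contained in some $N(x)$.

Given an equilibrium $p$, form $x$ from $s$ independent samples per player. Each sample affects $U_{i,a}(x)$ by at most $1/s$, so McDiarmid's inequality gives
\[
\Pr\bigl[|U_{i,a}(x)-U_{i,a}(p)|>\delta\bigr]\le2e^{-2\delta^2s/m}<1/(mn).
\]
Hence some $x$ has all errors at most $\delta$, and then $N(x)$ contains the support of $p$.

Let $K^*=\max_x|N(x)|$. Both quantities of interest are at most $2^{O(\sqrt n\log^2n)}C_1^{K^*}$ for a constant $C_1$. If $N(x)=A$ and $|A|=K$, then $S_A(x)\le K\delta^2$. By Lemma~\ref{lem:ball}, with parameters $(1,M^{mn})$ and $\theta=\delta\sqrt{K/m}$, this has probability at most $M^{mn}C^K\delta^{K-m}$. A union bound over $x$ and $A$ yields
\[
\Pr[K^*=K]\le(C_2M)^{mn}\delta^K
\]
for a constant $C_2\ge2$. We may assume $n\ge C_1^8$, so that $C_1\delta\le n^{-1/8}$. Put $K_0=8mn\ln(C_2M)/\ln n$. Every $K>K_0$ then satisfies $C_1^K\Pr[K^*=K]\le1$, and so
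\[
\E\,C_1^{K^*}\le C_1^{K_0}+mn=2^{O(n\log(2M)/\log n)}.
\]
Since also $K^*\le mn$ and $\sqrt n\log^2n=O(n/\log n)$, the claim follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The exponent $2/3$ arises as follows. We build games with $O(k)$ actions that tolerate perturbations of order $1/\sqrt k$. Repeating each action about $n/k$ times lowers its cheapest cost to about $k/(Mn)$. The two scales agree when $k\approx(Mn)^{2/3}$.

\subsection{Preliminaries: Flat Matrices and Duplication}

The matrix
\[
H_4=\frac12\begin{pmatrix}-1&-1&-1&-1\\1&-1&-1&1\\1&1&-1&-1\\1&-1&1&-1\end{pmatrix}
\]
is orthogonal and satisfies $H_4+H_4^\top=-I$, so $H_4^2=H_4^\top$. For every power $k$ of $4$, tensor powers give an orthogonal $k\times k$ matrix $H_k$ such that all entries of both $H_k$ and $H_k^2$ are $\pm k^{-1/2}$.

Let $\Gamma$ be a game with at most $d\le n$ actions per player and payoffs in $[-L,L]$. Its \emph{duplication} is the $n$-action baseline with payoffs $3/4+\Gamma/(4L)$, in which every action of $\Gamma$ has at least $\lfloor n/d\rfloor$ copies. Subtract independent costs uniform on $[0,1/M]$. For $M\ge2$, the payoffs stay in $[0,1]$. The \emph{effective cost} of an action of $\Gamma$ is $4L$ times the least cost among its copies.

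\begin{lemma}[Duplication]\label{lem:dup}
The effective costs are independent, and each exceeds $\eta$ with probability at most $\exp(-\eta Mn/(8Ld))$. The perturbed game has at least as many equilibria as $\Gamma$ with the effective costs subtracted. If all effective costs are at most $\eta$, then merging copies turns an $\eps$-Nash equilibrium of the perturbed game into a $(4L\eps+\eta)$-Nash equilibrium of $\Gamma$.
\end{lemma}

\begin{proof}
Each action has at least $n/(2d)$ copies, and each copy costs more than $\eta/(4L)$ with probability at most $e^{-\eta M/(4L)}$. An equilibrium of $\Gamma$ with effective costs lifts to the cheapest copies. For the last claim, compare with a deviation to a cheapest copy, and use that costs are nonnegative.
\end{proof}

For the joint-density model we use padding instead.

\begin{lemma}[Padding]\label{lem:pad}
Fix $d\ge3$. Let $n$ be large, $2\le M\le n$, and $1\le k\le n\log M/(2d\log n)$. For every $k\times k$ game $\Gamma$ with payoffs in $[0,1]$, one can efficiently sample a two-player game in the joint-density model whose $n^{-d}$-Nash equilibria yield $O(n^{-d})$-Nash equilibria of $\Gamma$. If both payoff matrices of $\Gamma$ are the identity, the sampled game has at least $2^k-1$ equilibria.
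\end{lemma}

\begin{proof}
An action $a\le k$ pays player $i$ the amount $0.9+0.1\Gamma_i-c_{i,a}$, where $c_{i,a}$ is uniform on $[0,n^{-d}]$ and $\Gamma_i$ is read as $0$ if the opponent's action exceeds $k$. An action $a>k$ pays an amount uniform on $[0,3/4]$, regardless of the opponent. All random choices are independent. The density of $\mathcal U(x)$ is at most $(n^{dk}(4/3)^n)^2\le M^{2n}$.

Actions beyond $k$ are worse than the others by at least $0.1$. They therefore carry mass at most $10n^{-d}$ in an $n^{-d}$-Nash equilibrium, and conditioning on the first $k$ actions proves the first claim. For the second, fix a nonempty $J\subseteq[k]$. Let the opponent of each player $i$ play $a\in J$ with probability $v_i+10c_{i,a}$, where $v_i=(1-10\sum_{a\in J}c_{i,a})/|J|>0$. This is an equilibrium with support $J$ for both players.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

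Part (b) is Lemma~\ref{lem:pad} with $d=3$. For (a), it suffices to treat $m=2$. Indeed, expected numbers of equilibria multiply over $\lfloor m/2\rfloor$ independent pairs, and a leftover player can be given the constant baseline $1$.

Let $c>0$ be a small constant. If $c(Mn)^{2/3}<1$, use the baseline that pays $1$ when the two actions agree and $1/2$ otherwise. It always has at least $n\ge2$ equilibria, which suffices. Otherwise, let $k$ be the largest power of $4$ with $k\le c(Mn)^{2/3}\le cn$, and put $H=H_k$.

\paragraph{A small family of games.} Let $\mathcal B=\{b\in20\Z^k:\|b\|_2\le\sqrt k\}$. By rounding toward zero, every vector of norm at most $\sqrt k$ is within $\ell_\infty$ distance $20$ of $\mathcal B$. Writing $b=20j$, we have $20\|j\|_2^2\le k/20$, so
\[
|\mathcal B|\le e^{k/20}\Bigl(\sum_{j\in\Z}e^{-20j^2}\Bigr)^k\le1.06^k .
\]
Each player has $k$ main actions, $k$ auxiliary actions and a null action, and has its own parameters $b,b'\in\mathcal B$. Let $\xi,\zeta\in\R^k$ be $140k$ times the probabilities of the \emph{opponent's} main and auxiliary actions, and put $\phi=H(\zeta+2b'-60\cdot\one)$. The player's payoffs are
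\[
\text{main: }\ \phi-\one+b/40,\qquad\text{auxiliary: }\ H(\phi-\xi),\qquad\text{null: }\ 0 .
\]
These are affine in the opponent's strategy, so they define a bimatrix game. The entries of $H$ and $H^2$ are $\pm k^{-1/2}$, and the constant terms have Euclidean norm $O(\sqrt k)$. Hence all $|\mathcal B|^4$ games have payoffs bounded by a common $L=O(\sqrt k)$.

Duplicate all these games using the same random costs. By Lemma~\ref{lem:dup}, if $c$ is small enough, each effective cost is at most $1/80$ with probability at least $0.99$. So the event $\mathcal E$ that all of them are at most $1/80$ has probability at least $0.99^{6k}$.

\paragraph{Every pattern occurs in some game.} Fix costs in $\mathcal E$ and a set $J\subseteq[k]$. For one player, let $c',c''\in[-1/80,1/80]^k$ be the effective costs of the main and auxiliary actions, minus that of the null action. The vector $v=c'-H^\top c''$ has $\|40v\|_2\le\sqrt k$, so we can choose $b\in\mathcal B$ with
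\[
\tau:=\one+v-b/40\in[1/2,3/2]^k .
\]
Set $\xi_a=\tau_a$ for $a\in J$ and $\xi_a=0$ otherwise. The vector $w=H^\top(\xi+H^\top c'')$ has norm at most $2\sqrt k$, so we can choose $b'\in\mathcal B$ with
\[
\zeta:=60\cdot\one+w-2b'\in[20,100]^k .
\]
The entries of $\xi$ and $\zeta$ sum to less than $140k$. They therefore define a strategy for the opponent, with the remaining mass on the null action.

Against this strategy, $\phi=\xi+H^\top c''$. Relative to the null action and net of costs, the auxiliary actions pay $H(\phi-\xi)-c''=0$, and the main actions pay $\xi-\tau$. Thus the best responses are exactly the null action, the auxiliary actions and the main actions in $J$. Doing the same for the other player gives a game in the family with an equilibrium whose main support is $J$.

On $\mathcal E$, the $|\mathcal B|^4$ games therefore have at least $2^k$ equilibria in total. One of them has at least $(2\cdot0.99^6/1.06^4)^k\ge1.4^k$ equilibria in expectation. Since $k=\Omega((Mn)^{2/3})$, this proves (a). \qed

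\subsection{Hardness of Finding One Equilibrium}

An instance of \textsc{WeakNash} is a polymatrix game with $N$ players, two actions each, maximum degree $3$, and edge payoffs in $[0,1]$. A solution is a profile in which all but $\delta_0N$ players have regret at most $\eps_0$.

\begin{hypothesis}\label{hyp}
For some constants $\eps_0,\delta_0>0$, \textsc{WeakNash} requires randomized time $2^{\widetilde\Omega(N)}$.
\end{hypothesis}

This is the standard consequence of the PCP and exponential time hypotheses for PPAD~\cite{BPR}, used also in~\cite{Gol}, here stated for randomized algorithms. A proof of the PCP conjecture has been announced~\cite{OAI}. The lower bounds below concern algorithms that read the binary digits of the random payoffs on demand.

\begin{theorem}\label{thm:hard}
Fix $\eps_0,\delta_0>0$. There is $c>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] Let $2\le m\le2^{\sqrt n}$ and $2\le M\le\sqrt n$. A \textsc{WeakNash} instance with
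\[
N\le c\,m\bigl(Mn/\log(mn)\bigr)^{2/3}
\]
players can be transformed, in time polynomial in its size and $mn$, into an $m$-player, $n$-action polymatrix baseline. With probability at least $9/10$ over independent costs uniform on $[0,1/M]$, every $(c/\sqrt n)$-Nash equilibrium of the perturbed game yields a solution in polynomial time.
\item[(b)] \textsc{WeakNash} with $N\le cn/\log n$ reduces in randomized polynomial time to finding an $n^{-3}$-Nash equilibrium in the joint-density model with $m=M=2$.
\end{enumerate}
Under Hypothesis~\ref{hyp}, these two smoothed problems therefore require expected time $2^{\widetilde\Omega(m(Mn)^{2/3})}$ and $2^{\widetilde\Omega(n)}$, respectively.
\end{theorem}

For an affine map $g(z)=Gz+h$ on $\R^N$ with $\sum_v|G_{uv}|+|h_u|\le1$ for all $u$, define
\[
\mathrm{Reg}(z)=\frac1N\sum_u\bigl(|g_u(z)|-z_ug_u(z)\bigr),\qquad z\in[-1,1]^N .
\]

\begin{lemma}[Encoding]\label{lem:gadget}
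Let $2k$ be a power of $4$ and let $N=rk$. There is an explicit polymatrix game with $2r$ players, at most $4k+1$ actions each and payoffs of magnitude $O(\sqrt k)$, such that for $\eta\le1$ every $\eta$-Nash equilibrium yields a point $\bar z$ with $\mathrm{Reg}(\bar z)\le10\eta$.
\end{lemma}

\begin{proof}
Split $[N]$ into blocks $I$ of size $k$. Each block has a proposer and a checker. The proposer's actions are the $4k$ vectors $\pm6kH_{2k}e_a$, whose entries are $\pm3\sqrt{2k}$. Write $(z_I,\lambda_I)\in\R^I\times\R^I$ for the mean of the proposer's strategy. Every $v\in[-3,3]^{2k}$ is such a mean, because $\|H_{2k}^\top v\|_1\le\sqrt{2k}\|v\|_2\le6k$. Let $z\in\R^N$ be the concatenation of the vectors $z_I$.

The checker has a null action and, for each $(u,\sigma)\in I\times\{\pm1\}$, two actions, played with probabilities $\pi_{u,\sigma}$ and $\mu_{u,\sigma}$. The payoffs are
\begin{align*}
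\text{checker:}\quad&\sum_{u,\sigma}\bigl[16\pi_{u,\sigma}(\sigma z_u-1)-\mu_{u,\sigma}(\sigma g_u(z)+\lambda_u)\bigr],\\
\text{proposer:}\quad&-\sum_{u,\sigma}\bigl[16\pi_{u,\sigma}\sigma z_u+\mu_{u,\sigma}(\sigma z_u-\lambda_u)\bigr]-\frac1{2k}\sum_u\lambda_u .
\end{align*}
Both have magnitude $O(\sqrt k)$ at every pure profile.

Fix an $\eta$-Nash equilibrium, and freeze $f=z+g(z)$ at its equilibrium value. For a block $I$, define
\[
\mathcal L(z',\lambda';\pi',\mu')=\sum_{u,\sigma}\bigl[16\pi'_{u,\sigma}(\sigma z'_u-1)+\mu'_{u,\sigma}\bigl(\sigma(z'_u-f_u)-\lambda'_u\bigr)\bigr]+\frac1{2k}\sum_u\lambda'_u .
\]
A unilateral deviation from the equilibrium changes the checker's payoff by the change in $\mathcal L$, and the proposer's payoff by the change in $-\mathcal L$. So all deviations satisfy
\[
\mathcal L(z_I,\lambda_I;\pi',\mu')\le\mathcal L(z',\lambda';\pi,\mu)+2\eta .
\]
Let $B_I=\max\{1,\|z_I\|_\infty\}$ and $B=\max_IB_I$. Let the checker put mass $1/2$ on the best of the $\pi$-actions and the null action. For each $u$, let it put mass $1/(2k)$ on the $\mu$-action whose sign matches $z_u-f_u$. The $\lambda$ terms cancel, and we get
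\begin{equation}\label{eq:saddle}
8(B_I-1)+\frac1{2k}\|z_I-f_I\|_1\le\mathcal L(z',\lambda';\pi,\mu)+2\eta .
\end{equation}

First take $(z',\lambda')=0$. Then $\mathcal L\le\|f\|_\infty\le2B$. For a block with $B_I=B$, this gives $8(B-1)\le2B+2$. Hence $B\le2$ and $\|f\|_\infty\le4$.

Next let $\clip$ be the coordinatewise projection onto $[-1,1]$, and put $\bar z=\clip(z)$ and $\bar f=\clip(f)$. The deviation $z'_u=\bar f_u$, $\lambda'_u=|f_u-\bar f_u|\le3$ is available, and gives $\mathcal L\le\|f_I-\bar f_I\|_1/(2k)$. For $u\in I$,
\[
|z_u-f_u|\ge|\bar z_u-f_u|-(B_I-1)=|\bar z_u-\bar f_u|+|\bar f_u-f_u|-(B_I-1).
\]
So \eqref{eq:saddle} implies $7(B_I-1)+\|\bar z_I-\bar f_I\|_1/(2k)\le2\eta$ for every block. Consequently $\|\bar z-\bar f\|_1\le4\eta N$ and $\|f-\bar z-g(\bar z)\|_\infty\le2(B-1)\le\eta$. Together these give
\[
\|\bar z-\clip(\bar z+g(\bar z))\|_1\le5\eta N .
\]
Finally, $|b|-ab\le2|a-\clip(a+b)|$ for $a,b\in[-1,1]$. For $b\ge0$ this reads $b(1-a)\le2\min\{b,1-a\}$, and the other case is symmetric. Hence $\mathrm{Reg}(\bar z)\le10\eta$.
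\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Name the two actions $\pm1$, and let $z_u$ be the mean action of player $u$. That player's payoff is $3z_ug_u(z)$ plus a term independent of $z_u$. Here $g_u$ is affine, independent of $z_u$, and bounded by $1$ on the cube, so it is normalized as required. The player's regret is $3(|g_u|-z_ug_u)$. By Markov's inequality, any $z$ with $\mathrm{Reg}(z)\le\gamma:=\min\{1,\eps_0\delta_0/3\}$ is a solution.

(a) Let $k$ be the largest integer with $k\le c_1(Mn/\log(mn))^{2/3}$ such that $2k$ is a power of $4$, where $c_1>0$ is small in terms of $\gamma$. Such a $k$ exists for large $n$, because $m\le2^{\sqrt n}$. Let $r=\lfloor m/2\rfloor$. If $c$ is small enough, then $N\le rk$. Fill at least half of the $rk$ coordinates with disjoint copies of the instance, and set $g_u=0$ on the rest. If the enlarged instance has $\mathrm{Reg}\le\gamma/2$, then some copy is solved.

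Duplicate the game of Lemma~\ref{lem:gadget}, adding a player with constant payoff if $m$ is odd. By Lemma~\ref{lem:dup}, some effective cost exceeds $\gamma/40$ with probability at most
\[
mn\exp\bigl(-\Omega(\gamma Mn/k^{3/2})\bigr)\le1/10 .
\]
Outside this event, since $L=O(\sqrt n)$ and $c$ is small, a $(c/\sqrt n)$-Nash equilibrium gives a $(\gamma/20)$-Nash equilibrium of the game of Lemma~\ref{lem:gadget}. That in turn gives $\mathrm{Reg}\le\gamma/2$.

(b) Use Lemma~\ref{lem:gadget} in the same way, with $r=1$ and $k=\Theta(N)$. Rescale the payoffs to $[0,1]$, so that accuracy $\Theta(\gamma/\sqrt N)$ suffices, and apply Lemma~\ref{lem:pad} with $d=3$.

For the last assertion, stop the smoothed algorithm after ten times its expected time bound. By Markov's inequality, the resulting algorithm solves \textsc{WeakNash} with probability at least $4/5$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:pad} also accounts for the precise order $n/\log n$. A $2^{o(n/\log n)}$-time algorithm for the joint-density model with $m=M=2$ would solve worst-case $k\times k$ games to any inverse-polynomial accuracy in randomized time $2^{o(k)}$.
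\end{remark}

\end{document}
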